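\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}[section]
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\supp}{supp}

\title{The Circular Chromatic Number of the Plane is at least $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the plane is colored with the points of a circle of circumference less than $6$, then some two points unit distance apart receive colors less than $1$ apart. The case of circumference $5$ is the recent theorem that the plane is not $5$-colorable.
\end{abstract}
\maketitle

\section{\bf Introduction}

The Hadwiger--Nelson problem, which dates from 1950, asks for the least number $\chi(\E^2)$ of colors with which the plane can be painted so that points at distance $1$ always look different. The Moser spindle \cite{MM} and a hexagonal tiling \cite{hadwiger} give $4\le\chi(\E^2)\le 7$. In 2018 de Grey \cite{degrey} raised the lower bound to $5$, and Exoo and Ismailescu \cite{EI} found a second proof. In 2026 OpenAI \cite{OAI} showed that $\chi(\E^2)\ge 6$.

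We strengthen this last result on the finer scale of circular colorings, introduced by Vince \cite{vince}. A \emph{circular $r$-coloring} of the plane assigns to every point a color in $\mathbb{R}/r\mathbb{Z}$, in such a way that points at distance $1$ receive colors at distance at least $1$. The infimum of the possible values of $r$ is the \emph{circular chromatic number of the plane}, $\chi_c(\E^2)$. One has $\chi(\E^2)=\lceil\chi_c(\E^2)\rceil$. Thus the theorem of \cite{degrey,EI} says that $\chi_c(\E^2)>4$, and that of \cite{OAI} says that $\chi_c(\E^2)>5$. Earlier, DeVos et al.\ \cite{devos} had proved $\chi_c(\E^2)\ge4$, and Junosza-Szaniawski \cite{JS} had proved $\chi_c(\E^2)\le 4+4/\sqrt3=6.309\ldots$.

\begin{theorem}
The plane has no circular $r$-coloring with $r<6$. Hence $6\le\chi_c(\E^2)<6.31$.
\end{theorem}

No regularity is assumed of the coloring. We do not decide whether $\chi(\E^2)$ equals $6$ or $7$; any increase in our lower bound would show that it equals $7$.

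A circular $r$-coloring can be rescaled to any larger circumference, and if $r=p/q$ the colors can be rounded down to multiples of $1/q$. So from now on $5\le r<6$ and there are finitely many colors. Two colors are \emph{compatible} if their distance is at least $1$.

An \emph{open coloring} consists of disjoint open sets $T_a$, one for each color $a$, with dense union, such that a point of $T_a$ can be at distance $1$ from a point of $T_b$ only if $a$ and $b$ are compatible. The points of these sets are called \emph{colored}. A set of colors is \emph{tripartite} if it can be split into three classes, none of which contains two compatible colors. A \emph{$3$-colored region} is an open set $\Omega$ whose colored points use a tripartite set of colors, and in which every point is at distance $1$ from another point of $\Omega$. Finally, a \emph{wide tripod} consists of three paths with a common initial point, such that the final point of each is at distance greater than $1$ from every point of the other two.

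The theorem follows from three assertions.

{\bf (a)} \emph{If the plane has a circular $r$-coloring, then it has an open coloring.}

{\bf (b)} \emph{In an open coloring, no $3$-colored region contains a wide tripod.}

{\bf (c)} \emph{In an open coloring with $r<6$, some $3$-colored region contains a wide tripod.}

The proof of {\bf (a)} begins with the passage from arbitrary to measurable colorings discovered in \cite{OAI}. We quote two results from that paper, both stated in the appendix, and do not use its five-color argument. The further passage to open sets appears to be new. Density points were first applied to the problem by Falconer \cite{falconer}. The exclusion regions $\Delta(K)$ used below come from Sokolov and Voronov \cite{SV} and from \cite{OAI}. The idea of following the winding of three colors along unit circles, and of comparing two such circles, is due to Voronov \cite{voronov}, who applied it around points where three colors meet, with an interval of distances forbidden. We apply it around points where two colors meet.

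Throughout, $C_x$ is the unit circle with center $x$, and $e(\theta)=(\cos\theta,\sin\theta)$.

\section{\bf Proof of assertion (a)}

Let $\sigma$ be the uniform probability measure on $C_0$. Call two bounded nonnegative Borel functions $\varphi,\psi$ \emph{unlinked} if $\varphi\cdot(\sigma*\psi)=0$ almost everywhere. This relation is symmetric. By a change on a null set, we always arrange that every point of $\{\varphi>0\}$ is a density point of that set, and likewise for $\psi$. Unlinked functions then satisfy
\begin{equation}\label{exact}
\varphi(x)\psi(y)=0\quad\text{whenever } |x-y|=1.
\end{equation}
Otherwise, for small $\varepsilon$ and every unit vector $u$ within $\varepsilon$ of $y-x$, each of $\varphi$ and $\psi(\cdot+u)$ would be positive on more than half of the disc of radius $\varepsilon$ about $x$.

Let $\mathcal F$ be the set of families $f=(f_a)$ of such functions, indexed by the colors, for which $\sum_a f_a=1$ almost everywhere and $f_a,f_b$ are unlinked whenever $a,b$ are incompatible. This includes the case $a=b$. We write $\supp$ for essential support.

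\begin{claim}\label{transfer}
If the plane has a circular $r$-coloring, then $\mathcal F$ is nonempty.
\end{claim}

This is the transfer theorem of \cite{OAI} with a minor change. Its proof is in the appendix.

\begin{claim}\label{sweep}
Let $f\in\mathcal F$, and let $D\subset\supp f_a$ be an open disc of radius less than $1/2$. Then there is $f'\in\mathcal F$ with $f'_a=1$ on $D$ and $\supp f'_b\subset\supp f_b$ for every $b$.
\end{claim}

\begin{proof}
By Fubini's theorem, the points $x\in D$ for which $f_a(x)>0$ and $\sum_bf_b=1$ almost everywhere on $C_x$ are dense in $D$. Choose finitely supported probability measures $\mu_n$ on these points which converge weakly to the uniform measure $\mu$ on $D$. Put $\nu_{b,n}=f_b\cdot(\mu_n*\sigma)$. Along a subsequence these measures have weak limits $\nu_b$, and $\sum_b\nu_b=\mu*\sigma$.

The measure $\mu*\sigma$ has a positive density on the open annulus $R=D+C_0$, which is disjoint from $D$. Let $g_b=d\nu_b/d(\mu*\sigma)$ on $R$, and $g_b=0$ elsewhere. Then $\sum_bg_b=1$ almost everywhere on $R$, and $\supp g_b\subset\supp f_b$. By \eqref{exact}, $g_b=0$ if $b$ is incompatible with $a$.

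Next, any $\psi$ which is unlinked with $f_b$ is unlinked with $g_b$. Indeed, \eqref{exact} gives $\int\psi\,d(\nu_{b,n}*\sigma)=0$. We have $\nu_{b,n}*\sigma\le\mu_n*\sigma*\sigma$, and $\sigma*\sigma$ has an integrable density. So the measures $\nu_{b,n}*\sigma$ have uniformly integrable densities, supported in a fixed disc. Their weak convergence therefore holds against bounded Borel functions, and $\int\psi\,d(\nu_b*\sigma)=0$, as required.

For incompatible $b,b'$, this shows first that $g_b$ is unlinked with $f_{b'}$, and then, taking $\psi=g_b$, that it is unlinked with $g_{b'}$. Let $f'$ give full weight to $a$ on $D$, agree with $g$ on $R$, and agree with $f$ elsewhere. Every point at distance $1$ from a point of $D$ lies in $R$, so $f'\in\mathcal F$.
\end{proof}

\begin{claim}
If $\mathcal F$ is nonempty, then there is an open coloring.
\end{claim}

\begin{proof}
The Fourier transform of $\sigma$ tends to zero at infinity. Convolution with $\sigma$ therefore turns weak-$*$ convergent sequences in $L^\infty$ into sequences which converge locally in $L^2$. It follows that $\mathcal F$ is weak-$*$ compact.

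List the conditions ``$f_b=0$ almost everywhere on $D$'', where $b$ is a color and $D$ is a disc with rational center and radius. Each condition is weak-$*$ closed. Go through the list, and impose a condition whenever some member of $\mathcal F$ satisfies it together with those already imposed. By compactness, some $f\in\mathcal F$ satisfies all the imposed conditions.

Let $T_a$ be the interior of $\supp f_a$. The supports form a finite closed cover of the plane, so $\bigcup_a T_a$ is dense. If $D\subset T_a$ is a rational disc of radius less than $1/2$, the family $f'$ of Claim \ref{sweep} satisfies every imposed condition, and $f'_b=0$ on $D$ for $b\ne a$. These last conditions were therefore imposed. Hence $f_a=1$ almost everywhere on $T_a$, and the sets $T_a$ form an open coloring.
\end{proof}

\section{\bf Proof of assertion (b)}

Fix an open coloring for the rest of the proof, and let $F_a$ be the closure of $T_a$. Translating a pair of points slightly shows that
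\begin{equation}\label{basic}
\text{if $x\in F_a$, then every colored point of $C_x$ has a color compatible with $a$.}
\end{equation}
A \emph{continuum} is a compact connected set with more than one point. For a continuum $K$ let
\[
\Delta(K)=\Big\{y:\ \min_{x\in K}|x-y|<1<\max_{x\in K}|x-y|\Big\}.
\]
This set is open, and $\Delta(K)\subset\bigcup_{x\in K}C_x\subset\overline{\Delta(K)}$. In particular, if $K\subset F_a$ and $b$ is incompatible with $a$, then $\Delta(K)$ misses $F_b$.

We use two standard topological facts. First, every point of a locally compact connected set with more than one point lies in arbitrarily small continua inside the set. By Baire's theorem, if the set is covered by finitely many closed sets, then arbitrarily near each of its points it has a continuum lying in one of them. Second, if $A$ is a closed connected subset of the plane or of a closed disc, then each component of the complement of $A$ has connected boundary. This is the \emph{Brouwer property} \cite[Chapter II]{wilder}.

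\begin{claim}\label{sep}
Let $U$ be a simply connected domain. Let $\varphi$ be a locally constant function on the colored points of $U$, taking finitely many values near each point of $U$, and let $A_i$ be the closure of $\{\varphi=i\}$. Suppose that $\varphi(x)\in I$ and $\varphi(x')\notin I$ for some set $I$. Then $x$ and $x'$ are separated in $U$ by a connected, relatively closed set $B$ without colored points. The continua of $B$ which lie in some $A_i\cap A_j$, with $i\in I$ and $j\notin I$, have dense union in $B$.
\end{claim}

\begin{proof}
We work in $U$, which is homeomorphic to the plane. It is covered by the closed sets $A=\bigcup_{i\in I}A_i$ and $A'=\bigcup_{j\notin I}A_j$. Let $V$ be the component of $U\setminus A'$ containing $x$, and let $V'$ be the component of $U\setminus\overline V$ containing $x'$. Then $B=\partial V'$ is connected, lies in $A\cap A'$, and separates $x$ from $x'$. It cannot be a single point, so the first fact above applies.
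\end{proof}

A \emph{rod} is an ordered pair of points at distance $1$. It is \emph{colored} if both of its ends are. Colored rods are dense in the three-dimensional manifold of all rods.

\begin{claim}\label{pivot}
Let $M$ be a connected open set of rods, and let $s$ be a function on the colored rods of $M$. If $s$ is constant near every rod of $M$ which has at least one colored end, then $s$ is constant.
\end{claim}

\begin{proof}
The function extends to a locally constant function on the open set $M'\subset M$ of rods with a colored end. It suffices to show that $M'$ is connected. Write a rod as $(x,x+e(\theta))$. The rotations about its two ends are generated by $\partial_\theta$ and $\partial_\theta-e'(\theta)\cdot\nabla_x$. These fields and their bracket $e(\theta)\cdot\nabla_x$ span the tangent space. By the Chow--Rashevskii theorem, any two rods of $M'$ are joined within $M$ by finitely many such rotations. A suitable small translation of this path makes all the centers of rotation colored, and so moves the path into $M'$.
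\end{proof}

Now let $\Omega$ be a $3$-colored region with classes $X_0,X_1,X_2$, indexed modulo $3$. Put $G_k=\bigcup_{a\in X_k}F_a$, and let $W_k$ be the closure of the union of all continua contained in $G_k\cap G_{k+1}$. These sets are taken in the whole plane.

\begin{claim}\label{W}
Let $y\in W_k$ and $y'\in C_y\cap\Omega$. Then
\begin{itemize}
\item[(i)] $y'\in G_{k+2}$;
\item[(ii)] $C_{y'}$ meets $G_{k+2}$ at most in $y$ and the antipodal point $2y'-y$;
\item[(iii)] $y'\notin W_k$.
\end{itemize}
Moreover, no point of $\Omega$ lies in $W_0\cap W_1\cap W_2$.
\end{claim}

\begin{proof}
If $y$ lies on a continuum $B\subset G_k\cap G_{k+1}$, then by \eqref{basic} all colored points of $\Delta(B)\cap\Omega$ have class $k+2$. As $C_y\subset\overline{\Delta(B)}$, this gives (i), and the general case follows by taking limits.

By (i), an arc $J$ of $C_y$ around $y'$ lies in $G_{k+2}$. The set $\Delta(J)$ misses $G_{k+2}$, and it contains every $w\in C_{y'}$ for which $C_w$ is transversal to $C_y$ at $y'$. This proves (ii). If $y'\in W_k$, then (i) puts the nonempty open subset $C_{y'}\cap\Omega$ of $C_{y'}$ inside $G_{k+2}$, contrary to (ii).

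Finally, if $y\in\Omega$ lies in every $W_k$, then by (i) an arc of $C_y\cap\Omega$ lies in every $G_k$. Its points belong to $W_0$, contrary to (iii).
\end{proof}

A \emph{height} on an open set $V\subset\Omega$ is a locally constant integer function $h$ on the colored points of $V$ with the following properties. It is bounded near each point of $V$; it is congruent to $k$ modulo $3$ at points of class $k$; and if $|i-j|\ge2$, the closures of $\{h=i\}$ and $\{h=j\}$ have no common continuum in $V$. All of these conditions are local.

\begin{claim}\label{height}
Every point of $\Omega$ has a neighborhood which carries a height, and two heights on a disc differ by a constant multiple of $3$. If $(y,y')$ is a rod with ends in $\Omega$, and $h,h'$ are heights near $y,y'$, then there is an integer $n$ such that
\[
h'(x')-h(x)\in\{3n+1,\,3n+2\}
\]
for all colored rods $(x,x')$ near $(y,y')$.
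\end{claim}

\begin{proof}
Each point of $\Omega$ has a neighborhood which misses some $W_k$. There we obtain a height by numbering the classes $k+1,k+2,k+3$.

Suppose that two heights on a disc have a nonconstant difference. Apply Claim \ref{sep} to the pair of them. It gives a continuum across which the difference changes by at least $3$, although each height changes by at most $1$. This is impossible.

For the last statement, the two ends of a colored rod have different classes, so each colored rod near $(y,y')$ determines an integer $n$. Consider a nearby rod $(x,x')$ with one colored end, say $x$, of class $k$. Then $h$ is constant near $x$, and class $k$ is absent from a disc around $x'$. By Claim \ref{sep}, on this disc $h'$ cannot take values on both sides of an integer congruent to $k$. So $n$ is constant near $(x,x')$, and Claim \ref{pivot} applies.
\end{proof}

Thus a height can be continued uniquely along any path in $\Omega$, and heights exist on simply connected domains in $\Omega$. We call $n$ the \emph{index} of the rod. It stays constant when the rod moves in $\Omega$ and the two heights are continued along with its ends. Exchanging the ends, together with their heights, replaces $n$ by $-n-1\neq n$.

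\begin{claim}\label{tripod}
The region $\Omega$ contains no wide tripod.
\end{claim}

\begin{proof}
Suppose that $\gamma_1,\gamma_2,\gamma_3:[0,1]\to\Omega$ form one. Choose a height at their initial point and continue it along each path. For each ordered pair $i\ne j$ take a square, whose point $(s,t)$ represents the pair $(\gamma_i(s),\gamma_j(t))$. Glue the six squares along the sides $s=0$ and $t=0$ that represent the same pairs, in the cyclic order $12,13,23,21,31,32$. The result is a closed disc, on which exchanging the two points of a pair acts as a half-turn.

The distance $\delta$ between the two points vanishes at the center and exceeds $1$ on the rim. Let $V$ be the component of $\{\delta>1\}$ containing the rim, and let $V'$ be the component of the complement of $\overline V$ containing the center. Then $\partial V'$ is nonempty, connected and invariant under the half-turn, and $\delta=1$ on it. The index is therefore constant on $\partial V'$. But the half-turn changes the index, a contradiction.
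\end{proof}

\section{\bf Proof of assertion (c)}

We assume that no $3$-colored region contains a wide tripod, and derive a contradiction.

Call a continuum \emph{small} if its diameter is less than $1/10$. Let $K$ be small and let $z\in K$. In polar coordinates about $z$, the circles $C_x$ with $x\in K$ are graphs of uniformly Lipschitz functions $\rho_x(\theta)$. If $\rho_-\le1\le\rho_+$ denote their minimum and maximum, then
\[
\Delta(K)=\{z+\rho\, e(\theta):\ \rho_-(\theta)<\rho<\rho_+(\theta)\}.
\]
The two bounds agree in some direction only if $K$ is an arc of a unit circle $C_v$, and then only in the direction of $v$. In that case we call $v$ the \emph{pinch} of $K$. So $\Delta(K)$ is an annulus if $K$ has no pinch, and is simply connected if it has one.

For $0<\lambda\le1$, let $\Gamma_\lambda$ be the closed curve $\rho=1-\lambda+\lambda(\rho_-+\rho_+)/2$. Apart from the pinch it lies in $\Delta(K)$, and it tends to $C_z$ in the Lipschitz norm as $\lambda\to0$. If $1/2<|y-z|<3/2$, then $C_y$ meets $\Gamma_1$ at least twice, and hence meets $\Delta(K)$. In particular, a union of sets of the form $\Delta(K)$ is a $3$-colored region as soon as its colors are tripartite.

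Call three points $y_1,y_2,y_3$ of a unit circle \emph{spread} if each $C_{y_i}$ has a point at distance greater than $2$ from both of the other $y_j$. This is an open condition. By Claim \ref{geometry}(i) in the appendix, it holds when the three angular gaps between the points lie in $(60\dg,180\dg]$.

\begin{claim}\label{config}
Let $z$ be any point, and let $B_i$ be small continua through points $y_i\in C_z$, none of them with pinch $z$. In each of the following cases, the colors in $\bigcup_i\Delta(B_i)$ are not tripartite.
\begin{itemize}
\item[(i)] There are three continua, and $y_1,y_2,y_3$ are spread.
\item[(ii)] There are two continua, $|y_1-y_2|>1$, and $z\in\Delta(B_1)$. The pinch of $B_1$, if any, is farther than $\sqrt3$ from $z$, and the pinch of $B_2$, if any, is farther than $1$ from $z$.
\end{itemize}
\end{claim}

\begin{proof}
There is a wide tripod made of arcs of the circles $C_{y_i}$, starting at a common point of these circles, in which the arcs on $C_{y_i}$ avoid the pinch of $B_i$. In case (i), choose the three points in the definition of a spread triple to be different from the pinches. Join each of them to $z$ by an arc of its circle which avoids the pinch. In case (ii) the tripod is given by Claim \ref{geometry}(ii).

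Replace each $C_{y_i}$ by the corresponding curve $\Gamma_\lambda$, with $\lambda$ small. The three displaced arcs lie in $\bigcup_i\Delta(B_i)$, and they can be joined inside this set near the old initial point. Indeed, curves close to two transversal circles still cross. In case (i) at most one pair of circles is tangent. In case (ii) the circles can be tangent only at $z$, which has a neighborhood in $\Delta(B_1)$. So $\bigcup_i\Delta(B_i)$ contains a wide tripod, and cannot be a $3$-colored region.
\end{proof}

A \emph{wall} is a small continuum contained in $F_a\cap F_b$, for two colors $a,b$ at distance at least $2$.

\begin{claim}\label{exists}
There is a wall.
\end{claim}

\begin{proof}
Let $x$ be a colored point, of color $a_0$. In a thin open annulus around $C_x$, the color $c$ can be regarded as a real number in $[a_0+1,a_0+r-1]$. For colored rods in this annulus, let $s(y,y')$ be the sign of $c(y')-c(y)$.

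Suppose that there is no wall. If one end of a rod in the annulus has color $t$, then every color in a small disc around the other end is at most $t-1$ or at least $t+1$. If both kinds occurred, Claim \ref{sep} would give a small continuum in $F_a\cap F_b$ with $2\le b-a\le r-2$, which is a wall. By Claim \ref{pivot}, $s$ is therefore constant near the connected family of counterclockwise unit chords of $C_x$. Inscribe a regular hexagon in $C_x$, and translate it slightly so that its vertices are colored. Then $c$ is strictly monotone all the way around the hexagon, which is absurd.
\end{proof}

Let $K$ be a wall, and represent its colors by real numbers with $a+2\le b\le a+r/2$. The colors compatible with both $a$ and $b$ lie in
\[
X_0=[a+1,\,b-1],\qquad X_1=[b+1,\,b+2),\qquad X_2=[b+2,\,a+r-1].
\]
Since $r<6$, none of these sets contains two compatible colors. So $\Delta(K)$ is a $3$-colored region, and the notation $G_k,W_k$ will refer to these classes. The next claim is what allows us to pass from one wall to others.

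\begin{claim}\label{lists}
Let $z\in K$ and $k\in\{0,2\}$. Let $B\subset G_k\cap G_{k+1}$ be a small continuum which meets $C_z$. Then each point of $B$ lies in some $F_{a'}\cap F_{b'}$ with
\begin{align*}
a'&\in[a+1,\,b-1], & b'&\in[b+1,\,a+r-2] &&\text{if } k=0,\\
a'&\in[b+2,\,a+r-1], & b'&\in[a+r+1,\,b+r-1] &&\text{if } k=2.
\end{align*}
Arbitrarily near each of its points, $B$ contains a wall with such colors. The colors in $\Delta(B)$ lie in a tripartite set $\Sigma_k$ which does not depend on $B$.
\end{claim}

\begin{proof}
For $k=2$ the first statement is the definition. Let $k=0$, and let $B'\subset B$ be any continuum. The unit circles about its points meet $\Delta(K)$, so $\Delta(B')\cap\Delta(K)$ contains a colored point $w$. Choose $x\in B'\cap C_w$, and colors $a'\in X_0$, $b'\in X_1$ with $x\in F_{a'}\cap F_{b'}$. By \eqref{basic}, the color of $w$ lies in $X_2$ and is at least $b'+1$. Hence $b'\le a+r-2$. Such points $x$ are dense in $B$, and the condition is closed, so the first statement follows.

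In both cases $2\le b'-a'\le r-3<r/2$, and Baire's theorem gives the walls. A color compatible with $a'$ and $b'$ lies in $[a'+1,b'-1]\cup[b'+1,a'+r-1]$. We may therefore take
\[
\Sigma_0=[a+2,\,a+r-3]\cup[b+2,\,b+r-2],\qquad
\Sigma_2=[b+3,\,b+r-2]\cup[a+r+2,\,a+2r-2].
\]
Each consists of an interval of length $r-5<1$ and an interval of length $r-4<2$, so it is tripartite.
\end{proof}

Call $z\in K$ \emph{good} if the colored points are dense in $C_z$, and $C_z\setminus\Delta(K)$ is contained in a pair of antipodal points. Good points are dense in $K$, because each condition holds outside a meager subset of $K$.

For the first condition, fix an open interval $I$ of angles. The set of $z\in K$ for which the arc $z+e(I)$ has a colored point is open. It is also dense: if $K'\subset K$ is a tiny continuum through $z$, then colored points of $\Delta(K')$ come arbitrarily close to the midpoint of this arc. Now let $I$ run over the rational intervals. If the second condition fails, then $K$ lies on one side of each of two unit circles which cross transversally at $z$. So near $z$ it lies in an angle smaller than $180\dg$ with vertex $z$. Then $z$ is the only maximum point of some rational linear function on the part of $K$ inside some rational disc. There are only countably many such points.

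Given $z$, a \emph{$k$-point} is a point of $C_z$ which lies on a continuum contained in $G_k\cap G_{k+1}$.

\begin{claim}\label{ring}
Every wall $K$ has a pinch $v$. If $z\in K$ is good, then $C_z$ can be oriented so that the following hold, where $p(\theta)$ is the point of $C_z$ at angle $\theta$ from $v$.
\begin{itemize}
\item[(i)] A colored point $p(\theta)$ has class $1$ if $0<\theta<60\dg$, class $0$ or $1$ if $240\dg<\theta<300\dg$, and class $2$ if $300\dg<\theta<360\dg$.
\item[(ii)] There is a $0$-point with $120\dg<\theta<180\dg$, a $2$-point with $180\dg<\theta<240\dg$, and a $0$-point with $240\dg<\theta<300\dg$.
\end{itemize}
\end{claim}

\begin{proof}
Fix a good $z$, and measure angles from the pinch if there is one. We first note that
\begin{equation}\label{three}
\text{for $k\in\{0,2\}$, no three limits of $k$-points have all their gaps in $[60\dg,180\dg]$.}
\end{equation}
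Indeed, such limits lie in $W_k$. Of two points of $C_z$ which are $60\dg$ apart, at least one is in $\Delta(K)$, so Claim \ref{W}(iii) excludes a gap of $60\dg$. The triple is therefore spread, and so is a nearby triple of $k$-points. Take small continua in $G_k\cap G_{k+1}$ through these points. They contain no colored points, so they are not arcs of $C_z$, and none has pinch $z$. Claims \ref{config}(i) and \ref{lists} now contradict each other.

Take a height $h$ on $\Delta(K)$, or on its universal cover if there is no pinch. Call an angle $\theta$ \emph{regular} if it is not a multiple of $60\dg$ and all six points $p(\theta+60\dg j)$ are colored. Regular angles form a dense open set. For regular $\theta$ let $H(\theta)$ be the value of $h$ at $\Gamma_\lambda(\theta)$ for all small $\lambda$. If there is a pinch, we use this definition only for $0<\theta<360\dg$.

For small $\lambda$ and every $\theta$, there is a unique $\theta'$ near $\theta+60\dg$ such that $(\Gamma_\lambda(\theta),\Gamma_\lambda(\theta'))$ is a rod. It depends continuously on $\theta$, and tends uniformly to $\theta+60\dg$ as $\lambda\to0$. The index is constant along this family as long as neither end meets the pinch. Without a pinch, we obtain integers $n,m$ such that
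\begin{equation}\label{steps}
H(\theta+60\dg)-H(\theta)\in\{3n+1,\,3n+2\},\qquad H(\theta+360\dg)=H(\theta)+3m
\end{equation}
for all regular $\theta$. With a pinch, we obtain one index $n$ for $0<\theta<300\dg$, and one index $n'$ for $300\dg<\theta<360\dg$. We then put $m=n-n'$ and extend $H$ by the second formula, so that \eqref{steps} holds again. Reversing the orientation if necessary, we may assume $n\ge0$.

Suppose that two regular angles at most $60\dg$ apart have no pinch between them, and that $H\le k$ at one while $H>k$ at the other. Then there is a $k$-point between them. To see this, apply Claim \ref{sep} to $h$ in a slightly larger sector of $\Delta(K)$, using the two corresponding points of $\Gamma_\lambda$ for a small $\lambda$. By the definition of a height, the separating set $B$ lies in $G_k\cap G_{k+1}$. It has no colored points, so it continues to separate the two points as $\lambda$ decreases. Its closure is thus a continuum which meets the arc of $C_z$ between the two angles.

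If $n\ge1$, choose a regular $\theta\in(0,60\dg)$. Each of the three arcs of length $60\dg$ beginning at $\theta$, $\theta+120\dg$ and $\theta+240\dg$ contains a $0$-point, contrary to \eqref{three}. So $n=0$, and $m\in\{2,3,4\}$.

Some closed arc of $C_z$ of length $60\dg$ lies in $\Delta(K)$, and $H$ is bounded there. By \eqref{steps}, the numbers $t_k=\inf\{\theta:H(\theta)>k\}$ are therefore finite, and
\begin{equation}\label{times}
t_k\le t_{k+1}\le t_k+60\dg\le t_{k+2},\qquad t_{k+3m}=t_k+360\dg.
\end{equation}
Unless $p(t_k)$ is the pinch, it is a limit of $k$-points and lies in $W_k$.

If $m=2$, then $t_{k+1}=t_k+60\dg$ for all $k$. We can choose $k$ so that $p(t_{k+1})\in\Delta(K)$ and neither $p(t_k)$ nor $p(t_{k+2})$ is the pinch, since this excludes at most four residues modulo $6$. Then $p(t_k)\in W_k$ and $p(t_{k+2})\in G_{k+2}$, contrary to Claim \ref{W}(ii).

If $m=4$, then $t_{k+2}=t_k+60\dg$ for all $k$. The points with angles $t_0,t_3,t_6,t_9$ form a rectangle with gaps in $[60\dg,120\dg]$. Three of them differ from the pinch, contrary to \eqref{three}.

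So $m=3$, and for every $k$ the angles $t_k,t_{k+3},t_{k+6}$ have gaps in $[60\dg,180\dg]$. By \eqref{three} there is a pinch $v$, and $t_i=t_j=0$ for some $i\equiv0$ and $j\equiv2\pmod 3$. By \eqref{times}, $j=i-1$. After adding a multiple of $3$ to $H$ we have $t_{-1}=t_0=0$ and $t_8=t_9=360\dg$. Now \eqref{times} gives
\[
t_1=60\dg,\qquad 120\dg\le t_3\le180\dg\le t_5\le240\dg\le t_6\le300\dg.
\]

We have $H\le-1$ at negative angles. So $H\le1$ on $(0,60\dg)$, and the value $1$ occurs there because $t_0=0$. A smaller value would give a $0$-point in $(0,60\dg)$, which together with $p(t_3)$ and $p(t_6)$ contradicts \eqref{three}. Thus $H=1$ on $(0,60\dg)$. It follows that $H=-1$ on $(-60\dg,0)$, and $H\in\{-3,-2\}$ on $(-120\dg,-60\dg)$. This proves (i).

All points of $C_z$ other than $v$ and $p(180\dg)$ lie in $\Delta(K)$. As $p(60\dg)\in W_1$, Claim \ref{W}(ii) with $y'=p(120\dg)$ gives $p(180\dg)\notin G_0$. By (i), $v\in G_1\cap G_2$, so Claim \ref{W}(ii) with $y'=p(\pm60\dg)$ shows that $p(\pm120\dg)\notin W_0\cup W_2$. Hence none of $t_3,t_5,t_6$ equals $120\dg$, $180\dg$ or $240\dg$. Finally $t_6\le t_5+60\dg<300\dg$, and (ii) follows.
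\end{proof}

Thus every wall $K$ is an arc of a unit circle $C_v$. Call its points other than the two endpoints \emph{inner}. The point of $C_x$ at angle $\theta$ from $v$ is an open function of the pair $(x,\theta)$, as long as $x$ is inner and $\theta$ is not a multiple of $180\dg$. Good points are dense. Also, good points near a given good point receive the same orientation, because a colored point in the first sector keeps its color under a small displacement. Claim \ref{ring}(i) therefore gives
\begin{align}
&w\notin G_0 &&\text{if $x\in K$ is inner, $w\in C_x$ and $0<|w-v|<1$;}\label{near}\\
&p(\theta)\notin G_2 &&\text{if $z\in K$ is good and inner, and $240\dg<\theta<300\dg$.}\label{fifth}
\end{align}
Our last claim contradicts Claim \ref{exists}, and so completes the proof of the theorem.

\begin{claim}
There is no wall.
\end{claim}

\begin{proof}
Let $K_1$ be a wall, with colors $a_1,b_1$ and pinch $v_1$. The $2$-point of Claim \ref{ring}(ii) lies in $\Delta(K_1)$ and is farther than $\sqrt3$ from $v_1$. By Claim \ref{lists} there is a wall $K$ near it, all of whose points have these two properties. The colors of $K$ satisfy
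\[
b_1+2\le a\le a_1+r-1,\qquad a_1+r+1\le b\le b_1+r-1.
\]
From now on $v$, $X_k$, $G_k$ and $\Sigma_0$ refer to $K$. Since $b_1-a_1<3$, we have $a_1+r\in X_0$ and $b_1+r\in X_1$. So $K_1\subset G_0\cap G_1$.

Let $z\in K$ be good and inner. As $z\in\Delta(K_1)$, the circle $C_z$ crosses the arc $K_1$ transversally at an inner point $y_1=p(\theta)$. If $180\dg<\theta<240\dg$, then Claim \ref{W}(i) gives $p(\theta+60\dg)\in G_2$, contrary to \eqref{fifth}. For any other $\theta$, one of the two $0$-points of Claim \ref{ring}(ii) is farther than $1$ from $y_1$. Call it $y_2$, and note that $1<|y_2-v|<2$.

Let $B\subset G_0\cap G_1$ be a small continuum through $y_2$. By Claim \ref{lists}, the colors in $\Delta(K_1)\cup\Delta(B)$ lie in the tripartite set $\Sigma_0$. Claim \ref{config}(ii) then forces $B$ to have a pinch $v_2$. We have $v_2\ne z$ because $z$ is good, and $v_2\ne v$ because $|y_2-v|\ne1$.

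By transversality, for $y$ near $y_2$ the circle $C_y$ meets $K$ at a point $z(y)$ near $z$. In turn, $C_{z(y)}$ meets $K_1$ at a point $y_1(y)$ near $y_1$. Use Claim \ref{lists} to choose a wall $K_2\subset B$ so close to $y_2$ that these points are defined for all $y\in K_2$, with $z(y)\ne v_2$ and $|y-y_1(y)|>1$. The colors $a',b'$ of $K_2$ satisfy $a'+1\le b\le b'-1$. In other words, $b$ belongs to class $0$ for the wall $K_2$.

The map $y\mapsto z(y)$ is at most two-to-one on the arc $K_2\subset C_{v_2}$, and at most two points of $K$ are at distance $1$ from $v_2$. So there is an inner point $y$ of $K_2$ with $|z(y)-v_2|\ne1$. Since $z(y)\in F_b$, statement \eqref{near} for the wall $K_2$ gives $|z(y)-v_2|>1$.

Now apply Claim \ref{config}(ii) to the center $z(y)$ and the points $y_1(y)\in K_1$ and $y\in K_2$. It says that the colors in $\Delta(K_1)\cup\Delta(K_2)$ are not tripartite. But they lie in $\Sigma_0$.
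\end{proof}

\section{\bf Comments}

By compactness, for every $\varepsilon>0$ there is a finite unit-distance graph whose circular chromatic number exceeds $6-\varepsilon$. In contrast with \cite{degrey,EI}, our proof exhibits no such graph and gives no bound on its order.

The theorem also restricts ordinary $6$-colorings, should any exist. However the six colors are labeled by $\mathbb{Z}/6\mathbb{Z}$, there must be arbitrarily long walks with unit steps along which the color increases by $1$ at every step. This follows from a standard argument (cf.\ Guichard \cite{guichard}). Suppose that such walks have at most $L$ steps, and let $\ell(x)$ be the length of a longest one ending at $x$. Add $\ell(x)/(L+1)$ to the color of $x$. Points at distance $1$ now have colors at distance at least $1+1/(L+1)$ in $\mathbb{R}/6\mathbb{Z}$, and rescaling gives a circular $r$-coloring with $r<6$.

The proof of {\bf (a)} works for any symmetric, irreflexive compatibility relation on a finite set of colors. Its converse also holds, by compactness, since any finite set can be translated into a dense open set. In particular, $\chi(\E^2)$ is the least number of open sets without unit distances whose union is dense in the plane. What remains of the Hadwiger--Nelson problem is therefore the following question: can six such open sets have a dense union?

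Our argument stops at $r=6$ for a simple reason. The colors compatible with both $0$ and $2$ then include $1,3,4,5$, which are not tripartite. One would have to study points where three or more colors meet, as is done in \cite{voronov} for an interval of distances and in \cite{SV} for polygonal colorings. In the other direction, it would be interesting to know whether the coloring of \cite{JS} is optimal.

\section{\bf Appendix}

We first prove the two elementary statements used in Claim \ref{config}.

\begin{claim}\label{geometry}
{\rm (i)} Three points of $C_z$ whose gaps lie in $(60\dg,180\dg]$ are spread.

{\rm (ii)} Let $y_1,y_2\in C_z$ with $|y_1-y_2|>1$. Let $v_i\in C_{y_i}$ satisfy $|v_1-z|>\sqrt3$ and $|v_2-z|>1$. Then there is a wide tripod made of arcs of $C_{y_1}\setminus\{v_1\}$ and $C_{y_2}\setminus\{v_2\}$, starting at a common point of the two circles.
\end{claim}

\begin{proof}
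(i) Let $\gamma\le\gamma'$ be the gaps next to $y_1$, so that $\gamma+\gamma'\ge180\dg$. We may take $z=0$, $y_1=e(0)$, $y_2=e(\gamma)$ and $y_3=e(-\gamma')$. For $w=y_1+e(-\psi)$ we have
\begin{align*}
|w-y_2|^2&=3+2\cos\psi-2\big(\cos\gamma+\cos(\gamma+\psi)\big),\\
|w-y_3|^2&=3+2\cos\psi-2\big(\cos\gamma'+\cos(\gamma'-\psi)\big).
\end{align*}
Take $\psi=\max(0,180\dg-2\gamma)<60\dg$. Both expressions in large parentheses are then nonpositive, so both distances exceed $2$. The same argument applies to $y_2$ and $y_3$.

(ii) Take $y_1=0$ and $y_2=(2\cos\alpha,0)$, where $0\le\alpha<60\dg$. Parametrize the circles by $P(\theta)=e(\theta)$ and $Q(\theta)=y_2+e(180\dg-\theta)$, with $z=P(\alpha)=Q(\alpha)$. The two parametrizations are mirror images. Define $\omega\in(0,180\dg)$ by $|P(\omega)-y_2|=2$. The triangle inequality gives $\omega\ge\alpha+60\dg$. Also $\omega<\alpha+120\dg$, since
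\[
|P(\alpha+120\dg)-y_2|^2=4+2\sqrt3\,\sin(2\alpha+60\dg)>4.
\]
Let $\eta>0$ be small, and write $\omega'=\omega+\eta$ and $\kappa=60\dg+\eta$. Then $P(\omega')$ is farther than $1$ from all of $C_{y_2}$, and $Q(\omega')$ is farther than $1$ from all of $C_{y_1}$.

The closed unit disc about $P(\alpha-60\dg)$ meets $C_{y_2}$ in the arc $Q[-60\dg-\alpha,\alpha]$. When the center moves to $P(\alpha-\kappa)$, this arc changes slightly and no longer contains $z$. Hence $P(\alpha-\kappa)$ is farther than $1$ from $Q[\alpha,\omega']$. If $\alpha>30\dg$, the same holds for $P(\alpha+\kappa)$, because the closed unit disc about $P(\alpha+60\dg)$ meets $C_{y_2}$ in the nondegenerate arc $Q[60\dg-\alpha,\alpha]$. Both statements remain true with $P$ and $Q$ exchanged.

If $\alpha>30\dg$, the arcs $P[\alpha,\omega']$, $Q[\alpha,\alpha+\kappa]$ and $Q[\alpha-\kappa,\alpha]$ therefore form a wide tripod. The first avoids $v_1$, and the other two avoid $v_2$.

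If $\alpha\le30\dg$, then $|y_2|\ge\sqrt3$ and so $\omega\le90\dg$. Thus $P[-\omega',\omega']$ avoids $v_1$. At least one of $Q[\alpha,\omega']$ and $Q[-\omega',-\alpha]$ avoids $v_2$. In the first case take the arcs $P[\alpha,\omega']$, $Q[\alpha,\omega']$ and $P[\alpha-\kappa,\alpha]$. In the second case take their reflections in the line $y_1y_2$.
\end{proof}

It remains to prove Claim \ref{transfer}. Identify the plane with $\mathbb C$. Let $E$ be the additive group of algebraic numbers with the discrete topology, and let $\mathbb U=\{u\in E:|u|=1\}$. The group $\mathbb U$ acts on $E$ by multiplication, and hence acts on the compact dual $\widehat E$. Let $\mathcal C\subset\widehat E$ be the set of characters $z\mapsto\exp(i\,\xi\cdot z)$ with $\xi\in\mathbb R^2$. We use the following two results.

\smallskip
\noindent\cite[Theorem 2.3]{OAI} \emph{Every $\mathbb U$-invariant Borel probability measure on $\widehat E$ which gives $\mathcal C$ measure zero is Haar measure.}

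\smallskip
\noindent\cite[Lemma 4.1]{OAI} \emph{Let $E$ act on a standard probability space by measure-preserving maps, inducing operators $\tau_z$ on $L^2$. The spectral projection $\Pi$ associated with $\mathcal C$ is a conditional expectation. On its range, the $\tau_z$ extend to a strongly continuous unitary representation of $\mathbb R^2$ which preserves nonnegativity and fixes the constants.}

\begin{proof}[Proof of Claim \ref{transfer}]
We follow \cite[Section 4]{OAI}, adding only a polarization step to handle pairs of different colors. The circular colorings of $E$ by our finitely many colors form a nonempty compact metrizable space. The solvable group $E\rtimes\mathbb U$ acts on this space, and so preserves a probability measure on it. Let $\iota_a$ be the indicator of the event that $0$ has color $a$. Put $g_a=\Pi\iota_a$ and $w_a=\iota_a-g_a$. Then $g_a\ge0$ and $\sum_ag_a=1$.

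Rotations fix $\iota_a$ and preserve $\mathcal C$, so they fix every complex linear combination $w$ of the $w_a$. The spectral measure of $w$ is thus $\mathbb U$-invariant and vanishes on $\mathcal C$. It is therefore a multiple of Haar measure, and $\langle\tau_zw,w\rangle=0$ for $z\ne0$. By polarization, $\langle\tau_zw_b,w_a\rangle=0$ for all $a,b$ and $z\ne0$. For incompatible $a,b$ and $u\in\mathbb U$ we obtain
\[
\langle\tau_ug_b,g_a\rangle=\langle\tau_u\iota_b,\iota_a\rangle=0 .
\]
By continuity, $\langle\tau_{x+u}g_b,\tau_xg_a\rangle=0$ for every $x\in\mathbb R^2$ and every unit vector $u$.

The maps $x\mapsto\tau_xg_a$ are continuous into $L^2$, so they have jointly measurable versions. By Fubini's theorem, at almost every point of the probability space the functions $f_a(x)=\tau_xg_a$ form a member of $\mathcal F$.
\end{proof}

\end{document}
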